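\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dw}{\mathrm{d}_1}
\newcommand{\DW}{\mathbf{D}_1}

\title[Uniqueness recovery by common noise]{Uniqueness recovery for McKean--Vlasov equations with common noise: the whole range of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the long time behaviour of the nonlinear Fokker--Planck equation on $\R^d$ with a non-convex confinement potential, a quadratic interaction of strength $\alpha\ge0$, an idiosyncratic noise of intensity $\sigma\geq0$ and an additive common noise of intensity $\sigma_0>0$. The common noise was known to restore uniqueness of the invariant measure when $\alpha$ is large and $\sigma$ is zero or small. We prove that, as soon as $\sigma>0$, the dynamics contracts exponentially fast in Wasserstein distance, for all values of $\alpha$, $\sigma_0$ and $d$. For $\sigma=0$ we find the exact threshold: for regular potentials, the invariant measure is unique if and only if $\alpha\ge\lambda$, and exponentially attracting if and only if $\alpha>\lambda$, where $\lambda$ is the top Lyapunov exponent of the Langevin diffusion. The exponent $\lambda$ can be positive in every dimension $d\ge3$, so uniqueness can fail. In dimension one we prove exponential ergodicity for all $\sigma\ge0$ and all even convex interactions with Lipschitz derivative.
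\end{abstract}

\maketitle

\noindent\textbf{Mathematics Subject Classification (2020)}: 60H15, 37A25, 37H15, 35Q84.

\noindent\textbf{Keywords}: McKean--Vlasov equation, common noise, invariant measure, generalized coupling, Lyapunov exponent.

\tableofcontents

\section{Introduction}

This paper is about the stochastic partial differential equation
\begin{equation}\label{eq:main}
\dd_t m_t=\nabla\cdot\Big(\frac{\sigma^2+\sigma_0^2}{2}\nabla m_t+m_t(\nabla V+\nabla W*m_t)\Big)\dd t-\sigma_0\nabla m_t\cdot\dd B^0_t ,
\end{equation}
whose unknown $m_t$ is a random probability measure on $\R^d$. Here $B^0$ is a $d$-dimensional Brownian motion, $\sigma\ge0$, and $V$ is confining but not convex. Our main example is $W(x)=\alpha|x|^2/2$ with $\alpha\ge0$. If $\sigma_0=0$, a double-well potential and a small $\sigma$ give several stationary solutions \cite{Dawson,HT}. \emph{From now on $\sigma_0>0$.} Maillet \cite{Maillet} discovered that this finite-dimensional noise can restore uniqueness. His main theorem gives exponential convergence to a unique invariant measure when $\sigma=0$ and $\alpha>2L_V$, where $L_V$ is the Lipschitz constant of $\nabla V$. We determine all the parameters for which this conclusion holds.

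\medskip
\noindent\textbf{Probabilistic setting \& Motivation.}
We work on a product $(\Omega^0\times\Omega^1,\p^0\otimes\p^1)$. The first factor carries $B^0$ and an independent initial measure $m_0$. The second one carries a Brownian motion $B$ and the randomness needed to sample $X_0$ from $m_0$. We write $\E^1$ and $\mathcal L^1$ for expectation and law with respect to the second factor. By the solution of \eqref{eq:main} we mean the flow $m_t=\mathcal L^1(X_t)$, where
\begin{equation}\label{eq:X}
\dd X_t=-\nabla V(X_t)\dd t-\nabla W*m_t(X_t)\dd t+\sigma\dd B_t+\sigma_0\dd B_t^0 .
\end{equation}
See \cite{LSZ,Maillet} for the equivalence of the two equations when the forces are Lipschitz. Equation \eqref{eq:X} describes one particle in a large population exposed to a shared random environment. The question is whether the environment makes the population forget which phase it started in.

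\medskip
\noindent\textbf{Literature.}
The closest work after \cite{Maillet} is that of Delarue, Maillet and Tanr\'e \cite{DMT}. They allow $\sigma>0$, provided that $\sigma$ is small and the attraction to the mean, which may be nonlinear, is strong. Their confining force and its derivative are Lipschitz. Bao and Wang \cite{BW} treat general drifts in dimension one, under a smallness condition on the dependence on the measure. Uniqueness has also been obtained with other noises, namely an infinite-dimensional additive noise in \cite{ABKO} and a strong mixing transport noise in \cite{GGM}. Cardaliaguet and Jourdain \cite{CJ} use a Girsanov transform of the common noise to prove well-posedness on finite time intervals for irregular interactions through the mean.

Several known ideas enter our proofs. Reflection coupling and concave distances come from \cite{LR,Eberle}. Proposition \ref{prop:crit} follows the method of generalized couplings and weak Harris theorems \cite{HM,HMS}. For stochastic flows, the link between the sign of a Lyapunov exponent and the recurrence of the two-point motion is due to Baxendale and Stroock \cite{BS,Bax}; see \cite{FGS} for additive noise on $\R^d$. Lemmas \ref{le:FK} and \ref{le:reg} are versions, for our cocycle, of results on random matrices by Furstenberg and Kifer \cite{FK} and Guivarc'h \cite{Gui}. Positive exponents are known for potential isotropic Brownian flows in dimension $d\ge5$ \cite{LeJan}, and synchronization is known to fail for a reflected Brownian motion in dimension three \cite{BCP}. These two results suggested Proposition \ref{prop:sign}(b). The use of order in Section \ref{sec:d1} is in the spirit of \cite{BuS}.

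\medskip
\noindent\textbf{Organisation of the paper.}
Section \ref{sec:apriori} contains the assumptions and a priori bounds. Sections \ref{sec:pos} and \ref{sec:zero} deal with the quadratic interaction, for $\sigma>0$ and $\sigma=0$ respectively. Section \ref{sec:d1} deals with convex interactions on the line. The results on the linearised Langevin flow are proved in Appendix \ref{app}.

\medskip
\noindent\textbf{Definition and Notation.}
Let $\cP_1=\cP_1(\R^d)$ be the space of probability measures with a first moment, with the $1$-Wasserstein distance $\dw$. Put $\mu_1(m)=\int x\,m(\dd x)$ and $\|m\|=\int|x|\,m(\dd x)$. The $1$-Wasserstein distance on $\cP_1(\cP_1)$ is denoted by $\DW$. Both spaces are complete. We write $P_t$ for the law of $m_t$ when $m_0$ has law $P_0$, and $\sP_tF(m)=\E[F(m_t)\,|\,m_0=m]$. An \emph{invariant measure} is any probability $P_0$ on $\cP_1$ with $P_t=P_0$ for all $t$. The constants $C,c>0$ may change from line to line and never depend on the initial conditions.

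\medskip
\noindent\textbf{Our contribution.}
For $W=\alpha|x|^2/2$, Theorems \ref{th:pos} and \ref{th:zero} give the following picture in every dimension and for every $\sigma_0>0$. The number $\lambda$ is the top Lyapunov exponent of $\dd S_t=-\nabla V(S_t)\dd t+\sigma_0\dd B^0_t$.
\begin{center}
\begin{tabular}{l|l|l}
parameters & invariant measures & exponential ergodicity\\ \hline
$\sigma>0$, any $\alpha\ge0$ & one & yes\\
$\sigma=0$, $\alpha>\lambda$ & one & yes\\
$\sigma=0$, $\alpha=\lambda$ & one & no\\
$\sigma=0$, $\alpha<\lambda$ & uncountably many & no
\end{tabular}
\end{center}
The first line removes both restrictions of \cite{DMT} for this interaction. It does not need $\nabla V$ to be Lipschitz, and so covers the quartic model of \cite{Dawson}. The other lines replace the condition $\alpha>2L_V$ of \cite{Maillet} by the optimal one. All of them occur when $d\ge3$ (Proposition \ref{prop:sign}). Theorem \ref{th:d1} treats convex interactions for $d=1$, again with no condition on the parameters.

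Uniqueness at the single value $\alpha=\lambda$ is proved for potentials with bounded third derivatives. We do not decide whether $\lambda$ can be positive when $d=2$, and we do not treat non-quadratic interactions when $d\ge2$.

\section{A priori bounds for the stochastic flow of measures}\label{sec:apriori}

The next two assumptions are in force in the whole paper.

\begin{assumption}\label{A1}
The gradient $\nabla V$ is locally Lipschitz, and there are $L,\beta,M>0$ such that, for all $x,y\in\R^d$,
\[
(\nabla V(x)-\nabla V(y))\cdot(x-y)\ge\max\big(-L|x-y|^2,\ \beta|x-y|^2-M|x-y|\big).
\]
We put $R=2M/\beta$ and increase $M$ so that $R\ge1$.
\end{assumption}

\begin{assumption}\label{A2}
Either $W(x)=\alpha|x|^2/2$ with $\alpha\ge0$, or $d=1$ and $W$ is even and convex with $W'$ Lipschitz.
\end{assumption}

\subsubsection*{About the Assumptions}
The potentials of \cite{Maillet} satisfy Assumption \ref{A1} with $L=L_V$. Indeed, their gradient is Lipschitz, and there are $r_0,\kappa_0>0$ such that $(\nabla V(x)-\nabla V(y))\cdot(x-y)\ge\kappa_0r_0^2$ whenever $|x-y|=r_0$. Cutting a segment into pieces of length $r_0$ gives $\beta=\kappa_0$ and $M=(\kappa_0+L_V)r_0$. The potential $|x|^4/4-|x|^2/2$ satisfies Assumption \ref{A1} as well.

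\medskip
Equation \eqref{eq:X} can be solved with $B^0$ replaced by any continuous path $\omega$ starting at $0$. Once the flow of measures is frozen, $X-\sigma_0\omega$ solves an SDE with a locally Lipschitz and one-sided Lipschitz drift, and the usual fixed point argument in $C([0,T];\cP_1)$ applies. We denote the resulting flow started at $m$ by $\Phi_t(m,\omega)$. Thus $m_t=\Phi_t(m_0,B^0)$ is a Markov process.

\begin{lemma}\label{le:apriori}
For all $m,\nu\in\cP_1$, all $\omega$ and $t\geq0$,
\begin{equation}\label{eq:same}
\dw(\Phi_t(m,\omega),\Phi_t(\nu,\omega))\le\min\big(e^{Lt}\dw(m,\nu),\ e^{-\beta t}\dw(m,\nu)+R\big).
\end{equation}
There are a constant $b\geq1$ and measurable functions $\Xi_t(m,\omega)\ge1$, with $\E[\Xi_t(m,B^0)^2]\le b^2$ for all $t$ and $m$, such that
\begin{align}
\dw(\Phi_t(m,\omega),\Phi_t(\nu,\omega'))&\le e^{-\beta t}\dw(m,\nu)+\Xi_t(m,\omega)+\Xi_t(\nu,\omega'),\label{eq:diff}\\
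1+\|\Phi_t(m,\omega)\|&\le e^{-\beta t}\|m\|+\Xi_t(m,\omega).\label{eq:mom}
\end{align}
Every invariant measure belongs to $\cP_1(\cP_1)$.
\end{lemma}

\begin{proof}
Let $X,Y$ be two solutions driven by the same $B$, with flows $m_t,\nu_t$, and let $Z=X-Y$. Tildes denote independent copies with respect to $\p^1$. Let $\varphi(z)$ be $z$, or $z/|z|$ (zero at the origin), or, if $d=1$, any bounded non-decreasing function. As $\nabla W$ is odd, Assumption \ref{A2} gives
\begin{multline}\label{eq:sym}
\E^1\big[\varphi(Z_t)\cdot(\nabla W*m_t(X_t)-\nabla W*\nu_t(Y_t))\big]\\
=\tfrac12\E^1\big[(\varphi(Z_t)-\varphi(\tilde Z_t))\cdot(\nabla W(X_t-\tilde X_t)-\nabla W(Y_t-\tilde Y_t))\big]\ge0 .
\end{multline}
If both solutions use the same $\omega$, then $Z$ is absolutely continuous, and we obtain $\frac{\dd}{\dd t}\E^1|Z_t|\le\min(L\E^1|Z_t|,M-\beta\E^1|Z_t|)$. This proves \eqref{eq:same}.

Now let $X_0=Y_0$ have law $m$, and use independent common noises $B^0,\hat B^0$. If $m$ has a second moment, It\^o's formula and \eqref{eq:sym} give
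\[
\tfrac{\dd}{\dd t}\E|Z_t|^2\le-\beta\E|Z_t|^2+M^2/\beta+2d\sigma_0^2 .
\]
So $\E[\dw(\Phi_t(m,B^0),\Phi_t(m,\hat B^0))^2]$ is bounded uniformly in $t$ and $m$. By \eqref{eq:same} and density, this holds for all $m\in\cP_1$. The same computation for $\E|X_t|^2$ with $X_0=0$ shows that $b_0=\sup_t\E\|\Phi_t(\delta_0,B^0)\|$ is finite. Put
\[
\Xi_t(m,\omega)=1+R+b_0+\E\,\dw(\Phi_t(m,\omega),\Phi_t(m,\hat B^0)).
\]
The triangle inequality through $\Phi_t(m,\hat B^0)$ and $\Phi_t(\nu,\hat B^0)$ gives \eqref{eq:diff}, and the choice $\nu=\delta_0$ in the same argument gives \eqref{eq:mom}.

If $P$ is invariant, \eqref{eq:mom} gives $\int(\|m\|\wedge n)\dd P\le\int(e^{-\beta t}\|m\|\wedge n)\dd P+b$. Let $t\to\infty$ and then $n\to\infty$.
\end{proof}

We will use twice the following form of Eberle's estimate \cite{Eberle}.

\begin{lemma}\label{le:radial}
Let $\varsigma>0$ and $\Gamma=1+\exp(MR/\varsigma^2)$. Let $r_t\ge0$ be a continuous semimartingale absorbed at $0$, such that $\dd r_t\le(M-\beta r_t)\dd t+2\varsigma\,\dd w_t$ before absorption, where $w$ is a real Brownian motion. Then $\E r_t\le\Gamma e^{-\beta t/(2\Gamma)}\E r_0$.
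\end{lemma}

\begin{proof}
Let $a=M/\varsigma^2$ and $f(r)=r+a^{-1}e^{aR}(1-e^{-ar})$. Then $r\le f(r)\le\Gamma r$ and
\[
2\varsigma^2f''(r)+(M-\beta r)f'(r)\le M-\beta r-Me^{a(R-r)}\le-\beta r/2\le-\beta f(r)/(2\Gamma).
\]
Hence $e^{\beta t/(2\Gamma)}f(r_t)$ is a non-negative supermartingale.
\end{proof}

\section{Quadratic interaction with idiosyncratic noise}\label{sec:pos}

In this section and the next one, $W(x)=\alpha|x|^2/2$ with $\alpha\ge0$.

\subsection{Uniqueness and exponential contraction}

\begin{theorem}\label{th:pos}
Assume that $\sigma>0$. There are $C,c>0$ such that, for all $P_0,Q_0\in\cP_1(\cP_1)$ and $t\ge0$,
\[
\DW(P_t,Q_t)\le Ce^{-ct}\,\DW(P_0,Q_0).
\]
Equation \eqref{eq:main} has exactly one invariant measure. The same holds if $\sigma=0$ and $\alpha>L$.
\end{theorem}

\subsection{Discussion}
The proofs in \cite{Maillet,DMT} need $m_t$ to be concentrated near its mean. We use instead that the nonlinear part of the drift, $\alpha\mu_1(m_t)$, is the same for all particles, and so acts in the same directions as the common noise.

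Given $m,\nu\in\cP_1$, let $m_t=\Phi_t(m,B^0)$. Define the \emph{driven flow} $\nu_t=\mathcal L^1(Y_t)$ by $\nu_0=\nu$ and
\begin{equation}\label{eq:driven}
\dd Y_t=-\nabla V(Y_t)\dd t-\alpha(Y_t-\mu_1(m_t))\dd t+\sigma\dd B_t+\sigma_0\dd B^0_t .
\end{equation}
On the one hand, $m_t$ and $\nu_t$ solve the same \emph{linear} equation. In particular, using the same $B$ for both,
\begin{equation}\label{eq:trivial}
\dw(m_t,\nu_t)\le e^{(L-\alpha)t}\dw(m,\nu).
\end{equation}
On the other hand, $\nu_t$ solves the nonlinear equation with a shifted noise:
\begin{equation}\label{eq:shift}
\nu_t=\Phi_t(\nu,\tilde B^0),\qquad\tilde B^0_t=B^0_t+\int_0^th_r\dd r,\qquad h_t=\frac{\alpha}{\sigma_0}\big(\mu_1(m_t)-\mu_1(\nu_t)\big).
\end{equation}
If the linear equation forgets its initial condition exponentially fast, the shift has finite energy, however large $\alpha$ is.

\subsection{From the driven flow to the nonlinear equation}
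We need two cases. In case (I), $\mathcal S=\cP_1$ and $u\equiv1$. In case (II), $\sigma=0$, $\mathcal S$ is the set of Dirac masses, and $u(\delta_s)=1+|s|$. In both cases $\Phi_t(\cdot,\omega)$ maps $\mathcal S$ into itself. Put $U(m,\nu)=u(m)+\dw(m,\nu)$ on $\mathcal S\times\cP_1$.

\begin{proposition}\label{prop:crit}
Let $\rho\ge\dw$ be a measurable function on $\mathcal S\times\cP_1$ that is bounded on the sublevel sets of $U$. Assume that, for some $C_0,c_0>0$ and all $(m,\nu)\in\mathcal S\times\cP_1$, the driven flow satisfies
\begin{equation}\label{eq:H}
\begin{gathered}
\E\rho(m_t,\nu_t)\le C_0e^{-c_0t}\rho(m,\nu)\quad(t\geq0),\\
u(m)^2\int_0^\infty\E[\dw(m_t,\nu_t)^2]\dd t\le C_0^2\rho(m,\nu)^2 .
\end{gathered}
\end{equation}
Then, for all $1$-Lipschitz $F:\cP_1\to\R$ and all $(m,\nu)\in\mathcal S\times\cP_1$,
\[
|\sP_tF(m)-\sP_tF(\nu)|\le Ce^{-ct}\min\big(\rho(m,\nu),U(m,\nu)\big).
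\]
\end{proposition}

\begin{proof}
Let $A>0$, to be chosen in Step 3. For a Lipschitz function $F$, let $[F]_0$ and $[F]_1$ be the best constants in
\[
|F(m)-F(\nu)|\le[F]_0\,(A+U(m,\nu)),\qquad|F(m)-F(\nu)|\le[F]_1\,\rho(m,\nu)
\]
on $\mathcal S\times\cP_1$. Both are at most $\mathrm{Lip}(F)$. Also $\mathrm{Lip}(\sP_tF)\le e^{Lt}\mathrm{Lip}(F)$ by \eqref{eq:same}. Fix $(m,\nu)$ and $T>0$. Write $u,U,\rho$ for the values at $(m,\nu)$, and $\Delta=\sP_TF(m)-\sP_TF(\nu)$. By Lemma \ref{le:apriori},
\begin{equation}\label{eq:U}
U(\Phi_T(m,\omega),\Phi_T(\nu,\omega'))\le e^{-\beta T}U+2\Xi_T(m,\omega)+2\Xi_T(\nu,\omega').
\end{equation}

\textit{Step 1:} \textbf{Change of measure.}
By \eqref{eq:trivial}, $h$ is bounded on $[0,T]$. So $\tilde B^0$ is a Brownian motion on $[0,T]$ under the density
\[
\cE=\exp\Big(-\int_0^Th_t\cdot\dd B^0_t-\frac12\int_0^T|h_t|^2\dd t\Big),
\]
and $\sP_TF(\nu)=\E[\cE F(\nu_T)]$ by \eqref{eq:shift}. Put $\kappa^2=-\E\log\cE=\frac12\E\int_0^T|h_t|^2\dd t$. By \eqref{eq:H}, $\kappa\le C_1\rho/u$ with $C_1=\alpha C_0/\sigma_0$. Jensen's inequality gives $\E\sqrt\cE\ge e^{-\kappa^2/2}$, hence $\E(1-\sqrt\cE)^2\le\kappa^2$. Let $\varepsilon=\E(1-\cE)^+=\E(\cE-1)^+$. The Cauchy--Schwarz inequality yields
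\begin{equation}\label{eq:eps}
\varepsilon\le\kappa,\qquad1-\varepsilon=\E[1\wedge\cE]\ge\frac{(\E\sqrt\cE)^2}{\E[1\vee\cE]}\ge\frac12e^{-\kappa^2}.
\end{equation}
Since $(1-x)^+\le\min(1,2|1-\sqrt x|)$ for $x\geq0$, it also yields
\[
\E[(1-\cE)^+\Xi_T(m,B^0)]\le b\min(1,2\kappa),\qquad\E[(\cE-1)^+\Xi_T(\nu,\tilde B^0)]\le b\min(1,2\kappa).
\]
For the second bound, write $(\cE-1)^+=\cE(1-\cE^{-1})^+$ and work under the density $\cE$.

Denote by primes an independent copy. Then
\[
\Delta=\E\big[(1\wedge\cE)(F(m_T)-F(\nu_T))\big]+\frac1\varepsilon\E\big[(1-\cE)^+(\cE'-1)^+(F(m_T)-F(\nu'_T))\big],
\]
where the last term is absent if $\varepsilon=0$. We use \eqref{eq:H} for the first term and \eqref{eq:U} for the second:
\begin{equation}\label{eq:key}
|\Delta|\le C_0e^{-c_0T}\rho\,[F]_1+\big\{\varepsilon(A+U)+4b\min(1,2\kappa)\big\}[F]_0 .
\end{equation}

\textit{Step 2:} \textbf{The seminorm $[\cdot]_1$.}
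We have $\varepsilon(A+U)\le\kappa u(A+1)+\dw(m,\nu)$. So the braces in \eqref{eq:key} are at most $C_2\rho$, where $C_2=1+C_1(A+1+8b)$ does not depend on $T$. Hence
\begin{equation}\label{eq:LY1}
[\sP_TF]_1\le C_0e^{-c_0T}[F]_1+C_2[F]_0 .
\end{equation}

\textit{Step 3:} \textbf{The seminorm $[\cdot]_0$.}
Let $\rho_*$ bound $\rho$ on $\{U\le16b\}$. Put $p_0=\frac12\exp(-C_1^2\rho_*^2)$ and choose $A=8b/p_0$. If $U\le16b$, then $\varepsilon\le1-p_0$ by \eqref{eq:eps}, and the braces in \eqref{eq:key} are at most $(1-p_0/2)(A+U)$. If $U>16b$ and $e^{-\beta T}\le1/2$, then \eqref{eq:U} with $\omega=\omega'=B^0$ gives directly
\[
|\Delta|\le(A+U/2+4b)[F]_0\le\frac{A+12b}{A+16b}(A+U)[F]_0 .
\]
So there is $\vartheta<1$ such that, for all large $T$,
\begin{equation}\label{eq:LY0}
[\sP_TF]_0\le\vartheta[F]_0+C_0\rho_*e^{-c_0T}[F]_1 .
\end{equation}

\textit{Step 4:} \textbf{Conclusion.}
Let $\mathcal N(F)=[F]_0+\frac{1-\vartheta}{2C_2}[F]_1$. By \eqref{eq:LY1} and \eqref{eq:LY0}, we can fix $T$ so large that $\mathcal N(\sP_TF)\le\frac{1+\vartheta}2\mathcal N(F)$ for all Lipschitz $F$. For $t=nT+t'$ with $0\le t'<T$, apply this $n$ times to the $e^{LT}$-Lipschitz function $\sP_{t'}F$.
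\end{proof}

\subsection{Proof of Theorem \ref{th:pos}}
Let $\sigma>0$ and fix a realisation of $B^0$. The processes $X-\sigma_0B^0$ and $Y-\sigma_0B^0$, given by \eqref{eq:X} and \eqref{eq:driven}, solve the same time-inhomogeneous SDE on $\Omega^1$. Start them from an optimal coupling of $(m,\nu)$. Couple their idiosyncratic noises by reflection in the hyperplane orthogonal to $X_t-Y_t$ until they meet, and let them move together afterwards. As $\alpha\geq0$, the distance $r_t=|X_t-Y_t|$ satisfies the hypothesis of Lemma \ref{le:radial} with $\varsigma=\sigma$. Therefore
\[
\dw(m_t,\nu_t)\le\Gamma e^{-\beta t/(2\Gamma)}\dw(m,\nu)
\]
for every realisation of $B^0$. If $\sigma=0$ and $\alpha>L$, use \eqref{eq:trivial} instead.

Proposition \ref{prop:crit} now applies in case (I) with $\rho=\dw$, and gives $\mathrm{Lip}(\sP_tF)\le Ce^{-ct}\mathrm{Lip}(F)$. The estimate of the theorem follows by Kantorovich--Rubinstein duality. Banach's fixed point theorem gives a unique invariant measure in $\cP_1(\cP_1)$, and by Lemma \ref{le:apriori} there is no other. \qed

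\section{Quadratic interaction without idiosyncratic noise}\label{sec:zero}

In this section $\sigma=0$, and we add the following assumption.

\begin{assumption}\label{A3}
The potential $V$ is of class $C^2$, and $H=\nabla^2V$ satisfies $\|H(x)\|\le L$ for all $x$.
\end{assumption}

\subsection{The invariant measure carried by Dirac masses}
The solution started at $\delta_s$ is $\delta_{S_t}$, where
\begin{equation}\label{eq:S}
\dd S_t=-\nabla V(S_t)\dd t+\sigma_0\dd B^0_t,\qquad S_0=s .
\end{equation}
This diffusion is reversible for the probability $\gamma\propto e^{-2V/\sigma_0^2}\dd x$. We write $\p_s$ and $\p_\gamma$ for its laws, and $u(s)=1+|s|$. As observed in \cite{Maillet},
\[
\bar P=\int_{\R^d}\delta_{\delta_s}\,\gamma(\dd s)
\]
is invariant for \eqref{eq:main}. We recall two classical facts. By Girsanov's theorem, $\p_s$ is equivalent to the law of $s+\sigma_0B^0$ on bounded time intervals. By Harris' theorem and \eqref{eq:mom},
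\begin{equation}\label{eq:TV}
\|\p_s(S_t\in\cdot)-\gamma\|_{TV}\le Ce^{-ct}u(s).
\end{equation}
Let $\dot J_t=-H(S_t)J_t$ with $J_0=\mathrm{Id}$. The top Lyapunov exponent is
\[
\lambda=\lim_{t\to\infty}t^{-1}\E_\gamma\log\|J_t\| .
\]
By Kingman's theorem, $t^{-1}\log\|J_t\|\to\lambda$ almost surely under $\p_\gamma$. The number $\lambda$ depends on $V$ and $\sigma_0$, but not on $\alpha$.

\subsection{The threshold for uniqueness}

\begin{theorem}\label{th:zero}
Let $\sigma=0$, and let Assumptions \ref{A1} and \ref{A3} hold.
\begin{itemize}
\item[(i)] If $\alpha>\lambda$, then $\bar P$ is the only invariant measure, and for all $P_0\in\cP_1(\cP_1)$,
\[
\DW(P_t,\bar P)\le Ce^{-ct}\Big(1+\int\|m\|\,P_0(\dd m)\Big).
\]
\item[(ii)] If $\alpha<\lambda$, there are uncountably many mutually singular invariant measures.
\item[(iii)] If $\alpha=\lambda$, there is a deterministic initial measure with two atoms for which $\DW(P_t,\bar P)$ is not $O(e^{-ct})$ for any $c>0$.
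\item[(iv)] If $\alpha=\lambda$ and $V$ is $C^3$ with bounded third derivatives, then $\bar P$ is the only invariant measure.
\end{itemize}
\end{theorem}

\subsection{Discussion and example}
If $\lambda<0$, part (i) applies to every $\alpha\geq0$. Sufficient conditions for $\lambda<0$ are given in \cite{FGS}, and part (a) below is well known. Part (b), proved in Appendix \ref{app:ex}, shows that the other cases of the theorem do occur.

\begin{proposition}\label{prop:sign}
{\rm(a)} We have $\lambda\le-\int\lambda_{\min}(H)\dd\gamma\le L$. If $d=1$, then $\lambda<0$.

{\rm(b)} Let $d\ge3$, $\sigma_0>0$ and $\lambda_0>0$. There is a smooth $V$, satisfying Assumption \ref{A1} and with bounded derivatives of every order at least two, such that $\lambda=\lambda_0$.
\end{proposition}

For (a), note that $\log\|J_t\|\le-\int_0^t\lambda_{\min}(H(S_r))\dd r$. Equality holds if $d=1$, and then $\lambda=-\int V''\dd\gamma=-2\sigma_0^{-2}\int(V')^2\dd\gamma$.

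By (b), for any $\alpha$ and $\sigma_0$ there are potentials on $\R^3$ for which uniqueness fails at $\sigma=0$, although by Theorem \ref{th:pos} it holds for every $\sigma>0$.

\subsection{The relative motion of two particles}\label{sec:rel}
Since $\sigma=0$, the measure $m_t$ is the image of $m_0$ under a flow of homeomorphisms. If $S$ is one trajectory of this flow, the others are $S_t+Z_t(z)$, where $Z_0(z)=z$ and
\begin{equation}\label{eq:Z}
\dot Z_t=-(\nabla V(S_t+Z_t)-\nabla V(S_t))-\alpha Z_t=-(H(S_t,Z_t)+\alpha)Z_t .
\end{equation}
Here $H(s,z)=\int_0^1H(s+rz)\dd r$. Both $Z$ and $J$ make sense for any continuous path $S$. The derivative of $Z_t$ at $z=0$ is $\hat J_t=e^{-\alpha t}J_t$, and
\begin{equation}\label{eq:Zb}
e^{-(L+\alpha)t}|z|\le|Z_t(z)|\le e^{Lt}|z|,\qquad|Z_t(z)|\le\max(R,e^{-\beta t/2}|z|).
\end{equation}
The potential need not be convex on any large ball. The next lemma shows that a rapidly oscillating path contracts all the same.

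\begin{lemma}\label{le:shake}
Let $s\in\R^d$ and $n\ge1$. There is a continuous path from $s$ at time $0$ to $0$ at time $n$ such that, for all $S$ in a uniform neighbourhood of it, $|Z_n(z)|\le e^{-\beta n/4}|z|$ for all $|z|\le R$.
\end{lemma}

\begin{proof}
By Assumption \ref{A1}, the integral of $e\cdot He$ along a segment of length $\ell$ and unit direction $e$ is at least $\beta\ell-M$. Integrating over parallel chords, we find a radius such that the average of $H$ over any ball of that radius is at least $\frac34\beta\,\mathrm{Id}$. The same then holds for $H(\cdot,z)$. Riemann sums give points $y_1,\dots,y_k$ with $\frac1k\sum_iH(y_i,z)\ge\frac12\beta\,\mathrm{Id}$ for all $|z|\le R$.

Cut $[0,n]$ into periods of a small length $h$, and each period into $k$ equal parts. Take a continuous path from $s$ to $0$ that equals $y_i$ on each $i$-th part, except on a fraction $h$ of it. Let $S$ be within distance $h$ of this path. During one period, $Z$ and $\theta=Z/|Z|$ vary by $O(h)$. Since $H(\cdot,\cdot)$ is bounded, and uniformly continuous on compact sets, the integral of $\theta\cdot H(S,Z)\theta$ over a period is at least $h(\beta/2-o(1))$, uniformly in $0<|z|\le R$. For small $h$, $\log|Z|$ thus decreases by at least $\beta h/4$ in each period.
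\end{proof}

Let $q\in[0,1/2]$. The measure $(1-q)\delta_{S_t}+q\delta_{S_t+Z_t}$ solves \eqref{eq:main} when $Z$ solves \eqref{eq:Z} and
\begin{equation}\label{eq:two}
\dd S_t=(-\nabla V(S_t)+\alpha qZ_t)\dd t+\sigma_0\dd B^0_t .
\end{equation}
We use polar coordinates, in $\mathcal X=\R^d\times[0,R]\times\mathbb S^{d-1}$. Given $(s,r,\theta)\in\mathcal X$, start $(S,Z)$ from $(s,r\theta)$ and put $r_t=|Z_t|$. Let $\theta_t$ be the direction of the solution of $\dot y=-(H(S_t,Z_t)+\alpha)y$, $y_0=\theta$. Then $(S_t,r_t,\theta_t)$ is a Feller process on $\mathcal X$, which we call the \emph{polar process}. It leaves $\{r=0\}$ and $\{r>0\}$ invariant, and on $\{r=0\}$ it does not depend on $q$ or $\alpha$. For $r_0>0$,
\begin{equation}\label{eq:logr}
\log\frac{r_T}{r_0}=\int_0^Tg(S_t,r_t,\theta_t)\dd t,\qquad g(s,r,\theta)=-\theta\cdot H(s,r\theta)\theta-\alpha .
\end{equation}
The function $g$ is bounded and continuous. For starting points in a compact set, $\E|S_t|^2$ is bounded. So the averaged laws $\frac1T\int_0^T\mathcal L(S_t,r_t,\theta_t)\dd t$ are tight, and their limit points as $T\to\infty$ are invariant, even if the starting point varies with $T$ in this compact set.

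Call $V$ \emph{irreducible} if no subspace other than $\{0\}$ and $\R^d$ is invariant under all the matrices $H(x)$. These matrices are symmetric, so $\R^d$ is always an orthogonal sum of minimal invariant subspaces $E_i$. Then $V(x)=\sum_iV_i(x_i)$, where each $V_i$ is irreducible and satisfies our assumptions on $E_i$. Moreover $\lambda=\max_i\lambda_i$, and the marginal of $m_t$ on $E_i$ solves \eqref{eq:main} for $V_i$. The next two lemmas are proved in Appendix \ref{app}.

\begin{lemma}\label{le:FK}
Let $\pi$ be an invariant probability of the polar process with $\pi(r=0)=1$. Then $\int g\,\dd\pi\le\lambda-\alpha$, with equality if $V$ is irreducible.
\end{lemma}

\begin{lemma}\label{le:reg}
Let $V$ be $C^3$, irreducible and not quadratic. There is $\eta_0\in(0,1/2]$ such that $\E_s\big[(\|J_n\|/|J_nv|)^{\eta_0}\big]\le Cu(s)$ for all $s\in\R^d$, $n\in\mathbb N$ and $|v|=1$.
\end{lemma}

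\subsection{Proof of Theorem \ref{th:zero}}\

\noindent\textit{Proof Outline.}
\begin{itemize}
\item \textit{Steps 1 and 2.} For $\alpha>\lambda$, a particle of the driven flow approaches $S$ exponentially fast. Proposition \ref{prop:crit} then gives (i).
\item \textit{Step 3.} Measures with two atoms give (ii) and (iii).
\item \textit{Steps 4 and 5.} For $\alpha=\lambda$, we build a supermartingale from the logarithm of the size of the support. It rules out any other stationary regime, which gives (iv).
\end{itemize}

\begin{proof}
\textit{Step 1:} \textbf{Local stability for $\alpha>\lambda$.}
In Steps 1 and 2 we take $q=0$, so that $S$ solves \eqref{eq:S}. We claim that every invariant probability $\pi$ of the polar process is carried by $\{r=0\}$.

Choose $T$ with $\E_\gamma\log\|\hat J_T\|<0$. The bounded random variables
\[
\ell_\delta=\sup_{0<|z|\le\delta}\log(|Z_T(z)|/|z|)
\]
decrease to $\log\|\hat J_T\|$ as $\delta\to0$. Fix $\delta$ with $\E_\gamma\ell_\delta<0$. The Birkhoff sums $\Sigma_n$ of $\ell_\delta$ under the time-$T$ shift tend to $-\infty$, $\p_\gamma$-almost surely. If $|z|\le\delta\exp(-\sup_{n\ge0}\Sigma_n)$, induction gives $|Z_{nT}(z)|\le e^{\Sigma_n}|z|\le\delta$, so $Z_t(z)\to0$. Hence there are $\delta_0>0$ and a set $\mathcal B$ of positive Lebesgue measure such that
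\[
\p_s\big(Z_t(z)\to0\text{ for all }|z|\le\delta_0\big)>0,\qquad s\in\mathcal B .
\]
Start now from any $(s,z)$ with $|z|\le R$. By Lemma \ref{le:shake}, $|Z_n|\le e^{-L}\delta_0$ with positive probability if $n$ is large. On this event $|Z_{n+1}|\le\delta_0$, and $S_{n+1}\in\mathcal B$ with positive conditional probability. Thus $r_t\to0$ with positive probability from every starting point. Under $\pi$, the event $\{r_0>0,\ r_t\to0\}$ is negligible by Poincar\'e recurrence. So $\pi(r>0)=0$.

\medskip
\textit{Step 2:} \textbf{Proof of (i).}
Put $a=(\alpha-\lambda)/2$ and $A_1=32b^2(4L+a)/a$. For all large $T$,
\begin{equation}\label{eq:neg}
\E_s\log(|Z_T(z)|/|z|)\le-aT\qquad\text{if }u(s)^2\le A_1,\ 0<|z|\le R .
\end{equation}
Indeed, otherwise \eqref{eq:logr} would give a limit $\pi$ of averaged laws with $\int g\,\dd\pi\ge-a>\lambda-\alpha$, contradicting Step 1 and Lemma \ref{le:FK}. Using \eqref{eq:mom}, fix such a $T$ for which also $\E_su(S_T)^2\le u(s)^2/4+2b^2$.

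Let $\zeta=(|Z_T(z)|/|z|)^{2p}$. The logarithm in \eqref{eq:neg} is bounded by $(L+\alpha)T$. So we can fix $p\in(0,1)$ so small that $\zeta\le1+4pLT\le2$ always, and $\E_s\zeta\le1-paT$ when $u(s)^2\le A_1$. With $\varepsilon=paT/(8b^2)$ we obtain, for all $s$ and $0<|z|\leq R$,
\[
\E_s[\zeta(1+\varepsilon u(S_T)^2)]\le\E_s\zeta+\frac{paT}2+\frac\varepsilon2u(s)^2\le1-\frac{paT}2+\frac{3\varepsilon}4u(s)^2 .
\]
When $u(s)^2>A_1$, the last inequality holds because $\varepsilon u(s)^2/4\ge pT(4L+a)$. Hence the expectation of $|Z|^{2p}(1+\varepsilon u(S)^2)$ is multiplied by at most $\max(3/4,1-paT/2)$ in each time step $T$. Put $\psi(r)=r^p+r$. By iteration, \eqref{eq:mom} and \eqref{eq:Zb},
\begin{equation}\label{eq:sync}
\E_s\big[u(S_t)^2\psi(|Z_t(z)|)^2\big]\le Ce^{-2ct}u(s)^2\psi(|z|)^2
\end{equation}
for $|z|\le R$, with some $c\in(0,\beta/2]$.

Estimate \eqref{eq:sync} extends to $|z|>R$. To see this, let $t_0=\frac2\beta\log(|z|/R)$. For $t\le t_0$, \eqref{eq:Zb} gives $\psi(|Z_t|)\le2e^{-\beta t/2}|z|$. For $t>t_0$, use the Markov property at $t_0$, where $|Z_{t_0}|\le R$, and the bound $e^{2ct_0}\le|z|^2$.

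When $m=\delta_s$, the driven flow $\nu_t$ is the image of $\nu$ under $y\mapsto S_t+Z_t(y-s)$. Put
\[
\rho(\delta_s,\nu)=u(s)^2\int\psi(|y-s|)\,\nu(\dd y).
\]
Since $r\le\psi(r)\le1+2r$, this function dominates $\dw$ and is bounded on the sublevel sets of $U$. The first condition in \eqref{eq:H} follows from \eqref{eq:sync}, the Cauchy--Schwarz inequality and $\E_su(S_t)^2\le Cu(s)^2$. By \eqref{eq:sync} and Minkowski's inequality, $\|\dw(m_t,\nu_t)\|_{L^2}\le Ce^{-ct}\rho(\delta_s,\nu)/u(s)$, which gives the second condition. Proposition \ref{prop:crit}, in case (II), shows that
\[
|\sP_tF(\delta_s)-\sP_tF(\nu)|\le Ce^{-ct}(1+2|s|+\|\nu\|)
\]
for $1$-Lipschitz $F$. Integration against $\gamma(\dd s)P_0(\dd\nu)$ gives the estimate in (i). Uniqueness follows from it and Lemma \ref{le:apriori}.

\medskip
\textit{Step 3:} \textbf{Proof of (ii) and (iii).}
We may assume that $V$ is irreducible. In general, we work in a component $E_i$ with $\lambda_i=\lambda$, and take the product with Dirac masses in the other components, independent and stationary in the case of (ii). Let $q\in(0,1/2]$. Start the polar process from a point with $r_0>0$, and let $\pi$ be the limit of its averaged laws along some sequence $T_n\to\infty$. By \eqref{eq:logr} and $r_t\leq R$,
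\begin{equation}\label{eq:lim}
\int g\,\dd\pi=\lim_{n}T_n^{-1}\E\log r_{T_n}\le0 .
\end{equation}
If $\alpha<\lambda$, Lemma \ref{le:FK} forces $\pi(r>0)>0$. The measure $\pi(\cdot\,|\,r>0)$ is invariant, and its image under $(s,r,\theta)\mapsto(1-q)\delta_s+q\delta_{s+r\theta}$ is invariant for \eqref{eq:main}. This image is carried by measures with two distinct atoms of masses $q$ and $1-q$. Letting $q$ vary proves (ii).

Let $\alpha=\lambda$ and $q=1/2$. The distance from $m_t$ to any Dirac mass is at least $r_t/2$. So $\DW(P_t,\bar P)=O(e^{-ct})$ would imply $\E r_t=O(e^{-ct})$. Then $\pi(r=0)=1$, and $\int g\,\dd\pi=0$ by Lemma \ref{le:FK}. But \eqref{eq:lim} and Jensen's inequality would give $\int g\,\dd\pi\le-c$. This proves (iii).

\medskip
\textit{Step 4:} \textbf{A corrected logarithm for $\alpha=\lambda$.}
The only invariant measure carried by Dirac masses is $\bar P$, by \eqref{eq:TV}. A measure whose marginals on all the $E_i$ are Dirac masses is itself a Dirac mass, and components with $\lambda_i<\alpha$ are covered by (i). So, to prove (iv), we may assume that $V$ is irreducible. It is not quadratic, since otherwise $\lambda\le-\beta<0\le\alpha$. Lemma \ref{le:reg} therefore applies, and gives
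\begin{equation}\label{eq:logreg}
0\le\E_s\log\|\hat J_n\|-\E_s\log|\hat J_nv|\le Cu(s),\qquad|v|=1 .
\end{equation}
Take an invariant probability $\pi$ on $\{r=0\}$. Its first marginal is $\gamma$, and $\int\E_s\log|\hat J_n\theta|\,\dd\pi=n\int g\,\dd\pi=0$ by Lemma \ref{le:FK}. Thus $\E_\gamma\log\|\hat J_n\|$ is bounded in $n$. Put $J_{k,n}=J_nJ_k^{-1}$. In the sum
\[
\log\|J_n\|=\sum_{k<n}\big(\log\|J_{k,n}\|-\log\|J_{k+1,n}\|\big),
\]
the $k$-th term is bounded by $L$ in absolute value and depends only on the path after time $k$. Comparing $\E_s$ and $\E_\gamma$ term by term with \eqref{eq:TV}, we get
\begin{equation}\label{eq:bias}
\big|\E_s\log\|\hat J_n\|\big|\le Cu(s),\qquad n\in\mathbb N .
\end{equation}

For a non-empty compact set $K\ne\{0\}$ in $\R^d$, put $|K|=\max_{z\in K}|z|$ and
\[
G(s,K)=\liminf_{n\to\infty}\E_s\log|\hat J_nK| .
\]
This function has the following properties.
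\begin{itemize}
\item[(G1)] $|G(s,K)-\log|K||\le C_0u(s)$ for some constant $C_0$.
\item[(G2)] $\E_sG(S_N,\hat J_NK)\le G(s,K)$ for all $N\in\mathbb N$.
\item[(G3)] If $0<\eta\le\eta_0$ and $K'\subset K+\bar B(0,\varepsilon|K|)$, then $G(s,K')\le G(s,K)+C_\eta\varepsilon^\eta u(s)$.
\end{itemize}
Indeed, let $v$ be the direction of a longest element of $K$. Then $|K||\hat J_nv|\le|\hat J_nK|\le|K|\|\hat J_n\|$, so (G1) follows from \eqref{eq:logreg} and \eqref{eq:bias}. These bounds hold for each $n$, so the Markov property and Fatou's lemma give (G2). Finally, $|\hat J_nK'|/|\hat J_nK|\le1+\varepsilon\|J_n\|/|J_nv|$. With $\log(1+x)\le x^\eta/\eta$ and Lemma \ref{le:reg}, this gives (G3).

\medskip
\textit{Step 5:} \textbf{Proof of (iv).}
Suppose that an invariant measure $P$ is not carried by Dirac masses. The set of Dirac masses and its complement are both invariant, by \eqref{eq:Zb}. After conditioning, $P$ therefore gives no mass to Dirac masses. By stationarity and \eqref{eq:Zb},
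\[
\int m^{\otimes2}(|x-y|>R)\,P(\dd m)\le\int m^{\otimes2}(|x-y|>Re^{\beta t/2})\,P(\dd m)\xrightarrow[t\to\infty]{}0 .
\]
So $P$-almost every $m$ has a support of diameter at most $R$.

We tag a particle $S_t\in\operatorname{supp}m_t$. The pair $(S_t,m_t)$ is a Markov process with invariant law $\mathbf P=m(\dd s)P(\dd m)$, under which $u(s)$ is integrable. Put $K_t=\operatorname{supp}m_t-S_t=Z_t(K_0)$ and $D_t=|K_t|\in(0,R]$. Let the process start from a fixed $(s,m)$, and write $K,D,u$ for the initial values. By \eqref{eq:mom},
\begin{equation}\label{eq:tag}
\|u(S_t)\|_{L^2}\le e^{-\beta t}u+b',\qquad b'=b+2R .
\end{equation}
Fix an integer $N$ with $\beta N/4\ge(8b'+2)C_0+2$, and then $\eta\in(0,\eta_0]$ with $e^{\eta LN}\le2$. From now on constants may depend on $N$ and $\eta$.

The tagged particle solves \eqref{eq:S} with the additional drift $\alpha(\mu_1(m_t)-S_t)$, which is bounded by $\alpha e^{Lt}D$. By Girsanov's theorem, $(S_t)_{t\le N}$ has law $\p_s$ under a positive density $\cE$ with $\|\cE-1\|_{L^2}\le CD$. As $H$ is Lipschitz, $|Z_N(z)-\hat J_Nz|\le C|z|^2$. Hence (G3) gives
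\[
G(S_N,K_N)\le G(S_N,\hat J_NK)+CD^\eta u(S_N).
\]
By (G1), $|G(S_N,\hat J_NK)-\log D|\le Cu(S_N)$. So inserting $\cE$ changes the expectation of $G(S_N,\hat J_NK)$ by at most $CDu$. With (G2), we find $C_1$ such that
\[
\E\,G(S_N,K_N)\le G(s,K)+C_1D^\eta u .
\]
Put $G_t=G(S_t,K_t)+4C_1D_t^\eta u(S_t)$. By \eqref{eq:tag} and the choice of $N$ and $\eta$, we have $\E[D_N^\eta u(S_N)]\le D^\eta(u/2+2b')$. Therefore
\begin{equation}\label{eq:drift}
\E G_N-G_0\le C_1D^\eta(8b'-u).
\end{equation}

Suppose that $u\le8b'$, and consider the event that $|S_N|<1$ and $|Z_N(z)|\le e^{-\beta N/4}|z|$ for all $|z|\le R$. Its $\p_s$-probability is at least some $2p_0>0$, uniformly in such $s$. This follows from Lemma \ref{le:shake} and compactness, since the $\p_s$-probability of an open set of paths is lower semicontinuous in $s$. For small $D$, the event has probability at least $p_0$ for the tagged particle. On it, (G1) gives, for small $D$,
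\[
G_N-G_0\le-\beta N/4+(8b'+2)C_0+8C_1D^\eta\le-1 .
\]

Let $\chi(x)=x-e^{\eta x/2}$ for $x\le0$, extended to $x>0$ by its tangent at $0$. This function is concave, $0<\chi'\le1$, and for $x\le0$ and all $y$,
\[
\chi(y)\le\chi(x)+\chi'(x)(y-x)-c\,e^{\eta x/2}\mathbf 1_{\{y\le x-1\}} .
\]
If $u>8b'$, then $\E\chi(G_N)\le\chi(G_0)$ by \eqref{eq:drift} and Jensen's inequality. If $u\le8b'$, then $G_0=\log D+O(1)$, and for small $D$,
\[
\E\chi(G_N)-\chi(G_0)\le8b'C_1D^\eta-cD^{\eta/2}<0 .
\]
So there is $A>0$ such that $\mathcal M_t=\chi(G_t\wedge(-A))$ satisfies $\E\mathcal M_N\le\mathcal M_0$ for every starting point, with strict inequality on the set $\mathcal A=\{u\le8b',\ G_0\le-A\}$.

Now start from $\mathbf P$. Then $\mathcal M_0$ and $\mathcal M_N$ have the same law, and $|\mathcal M_N-\mathcal M_0|\le C(u(S_0)+u(S_N))$ is integrable. Truncation and dominated convergence give $\E[\mathcal M_N-\mathcal M_0]=0$. Hence $\mathbf P(\mathcal A)=0$. On the other hand, by Lemma \ref{le:shake} and Girsanov's theorem, the event $\{|S_n|<1,\ D_n\le e^{-\beta n/4}R\}$ has positive probability from every starting point. For a fixed large $n$ it implies $(S_n,m_n)\in\mathcal A$. Hence $\mathbf P(\mathcal A)>0$, a contradiction.
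\end{proof}

\section{Convex interaction in dimension one}\label{sec:d1}

\begin{theorem}\label{th:d1}
Let $d=1$ and $\sigma\ge0$. Let $V$ satisfy Assumption \ref{A1}, and let $W$ be even and convex with $W'$ Lipschitz. Then \eqref{eq:main} has exactly one invariant measure, and for all $P_0,Q_0\in\cP_1(\cP_1)$,
\[
\DW(P_t,Q_t)\le Ce^{-ct}\big(1+\DW(P_0,Q_0)\big).
\]
\end{theorem}

\begin{proof}
\textit{Step 1:} \textbf{A one-sided coupling.}
Fix $m,\nu\in\cP_1$ and $T>0$. Put $a=\beta/(2\beta+2L)$ and $T_1=(1-a)T$. Define a barrier $\xi$ on $\Omega^0$ as follows. It equals $R$ on $[0,T_1]$. It then solves $\dd\xi_t=(M-\beta\xi_t)\dd t+2\sigma_0\dd B^0_t$ until its first zero $\tau$, and it stays at $0$ afterwards. By Lemma \ref{le:radial}, $\E\xi_T\le Ce^{-cT}$. Let $\hat B^0$ be the Brownian motion with $\dd\hat B^0=-\dd B^0$ on $[T_1,\tau]$ and $\dd\hat B^0=\dd B^0$ elsewhere.

Let $X$ and $Y$ solve \eqref{eq:X} with common noises $B^0$ and $\hat B^0$, with the same $B$, and starting from an optimal coupling of $(m,\nu)$. The process $X-Y-\xi$ is absolutely continuous. Put $f(t)=\E^1(X_t-Y_t-\xi_t)^+$. The interaction contributes a non-positive term to $f'$, by \eqref{eq:sym} with $\varphi=\mathbf 1_{(\xi_t,\infty)}$. On $\{X_t-Y_t>\xi_t\}$, Assumption \ref{A1} bounds the rest of the derivative of $X-Y-\xi$ by $-\beta(X_t-Y_t-\xi_t)$ before $\tau$, and by $L(X_t-Y_t-\xi_t)$ after $\tau$. Therefore $f(T)\le e^{-\beta T_1+L(T-T_1)}\dw(m,\nu)$, and
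\[
\E(X_T-Y_T)^+\le\varepsilon_T:=e^{-\beta T/2}\dw(m,\nu)+Ce^{-cT}.
\]

\textit{Step 2:} \textbf{Conclusion.}
The difference $\E Y_T-\E X_T$ does not depend on the coupling. So Step 1, with $m$ and $\nu$ exchanged, shows that it is at most $\varepsilon_T$. For the coupling of Step 1,
\[
\E|X_T-Y_T|=2\E(X_T-Y_T)^++\E(Y_T-X_T)\le3\varepsilon_T .
\]
Thus $|\sP_TF(m)-\sP_TF(\nu)|\le3\varepsilon_T$ for $1$-Lipschitz $F$, and the estimate follows by duality. By \eqref{eq:mom}, $\sup_r\DW(P_0,P_r)<\infty$. Taking $Q_0=P_r$ shows that $(P_t)$ is Cauchy. Its limit is invariant by \eqref{eq:same}, and it is the only invariant measure by the estimate and Lemma \ref{le:apriori}.
\end{proof}

\appendix
\section{The linearised Langevin flow}\label{app}

\subsection{Proof of Lemma \ref{le:FK}}
By ergodic decomposition we may assume that $\pi$ is ergodic. Its first marginal is $\gamma$. By Birkhoff's theorem, for $\pi$-almost every $(s,\theta)$ and $\p_s$-almost surely,
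\[
t^{-1}\log|J_t\theta|\longrightarrow\lambda_\pi:=\alpha+\int g\,\dd\pi .
\]
So $\lambda_\pi\le\lambda$. Consider the linear subspaces
\[
E(s)=\Big\{v\in\R^d:\ \p_s\big(\limsup_{t\to\infty}t^{-1}\log|J_tv|<\lambda\big)=1\Big\}.
\]
They depend measurably on $s$, and $E(s)\ne\R^d$ for almost every $s$. If $\lambda_\pi<\lambda$, then also $E(s)\ne\{0\}$ for almost every $s$. We show that $V$ is then reducible.

The Markov property gives $J_tE(S_0)\subset E(S_t)$ almost surely. Under $\p_\gamma$ the two dimensions have the same law, so $J_tE(S_0)=E(S_t)$. Let $f(s)$ be an entry of the matrix of the orthogonal projection on $E(s)$. Since $\|J_t-\mathrm{Id}\|\le e^{Lt}-1$, we get $|f(S_t)-f(S_0)|\le Ct$ almost surely, for each $t\le1$. The semigroup $T_t$ of \eqref{eq:S} consists of self-adjoint non-negative contractions of $L^2(\gamma)$. The inequality $1-x^n\le n(1-x)$ on $[0,1]$ therefore gives
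\[
\tfrac12\E_\gamma|f(S_1)-f(S_0)|^2=\langle f,f-T_1f\rangle_\gamma\le n\langle f,f-T_{1/n}f\rangle_\gamma\le C/n
\]
for all $n$. As $(S_0,S_1)$ has a positive density, $f$ is constant almost everywhere. So $E(s)$ equals a fixed subspace $E$ for almost every $s$, and almost surely $J_tE=E$ for all rational $t$. Differentiating at $t=0$ gives $H(s)E\subset E$ for almost every $s$, hence for every $s$. \qed

\subsection{Proof of Lemma \ref{le:reg}}
Let $\mathfrak p$ be the span of the matrices $\partial_iH(x)$, which is also the span of the differences $H(x)-H(y)$. Let $\mathfrak i$ be the smallest subspace of $\R^{d\times d}$ that contains $\mathfrak p$ and is stable under all the commutators $[H(x),\cdot\,]$.

\medskip
\textit{Step 1:} \textbf{We have $\mathfrak i=\R^{d\times d}$.}
The space $\mathfrak i$ is an ideal of the Lie algebra generated by the $H(x)$. In particular it is a Lie algebra. It is also stable under transposition.

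Since $V$ has a bounded Hessian and is not quadratic, it is not a polynomial. So the support of the tempered distribution $\hat V$ contains some $\xi\ne0$. If a symmetric matrix $Q$ is orthogonal to $\mathfrak p$, then $\operatorname{tr}(QH)$ is constant. Taking Fourier transforms, we get $\xi\cdot Q\xi=0$. Hence, after normalising $\xi$, the projection $\Pi=\xi\xi^\top$ belongs to $\mathfrak p$.

Let $E=\{w:w\xi^\top\in\mathfrak i\}$, which contains $\xi$. For $w,w'\in E\cap\xi^\perp$ we have $[w\xi^\top,\xi w'^\top]=ww'^\top-(w\cdot w')\Pi$. So $ww'^\top\in\mathfrak i$ for all $w,w'\in E$. Fix $H=H(x)$ and let $h=H\xi-\Pi H\xi$. Then
\[
[H,\Pi]=h\xi^\top-\xi h^\top,\qquad[[H,\Pi],\Pi]=h\xi^\top+\xi h^\top ,
\]
so $H\xi\in E$. For $w\in E$ it follows that $(Hw)\xi^\top=[H,w\xi^\top]+w(H\xi)^\top\in\mathfrak i$. Thus $E$ is invariant under all the $H(x)$. By irreducibility $E=\R^d$, and $\mathfrak i=\R^{d\times d}$.

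\medskip
\textit{Step 2:} \textbf{A path at which $J_1$ is a submersion.}
The matrix $J_t$ is defined for any bounded measurable path. For a piecewise constant path on $[0,t_0]$, with $t_0<1$, let $\mathfrak g$ be the span of the spaces $J_t^{-1}\mathfrak pJ_t$, $t\le t_0$. Choose the path so that $\dim\mathfrak g$ is maximal. Extending it by constant pieces $x_1,\dots,x_n$ of small lengths $t_1,\dots,t_n\ge0$ does not enlarge $\mathfrak g$. So
\[
e^{t_1H(x_1)}\cdots e^{t_nH(x_n)}\,\mathfrak p\,e^{-t_nH(x_n)}\cdots e^{-t_1H(x_1)}\subset J_{t_0}\mathfrak gJ_{t_0}^{-1}.
\]
Differentiating in each $t_i$ at $0$ gives $\mathfrak i\subset J_{t_0}\mathfrak gJ_{t_0}^{-1}$. Hence $\mathfrak g=\R^{d\times d}$.

Extend the path to $[0,1]$, and pick a basis of $\R^{d\times d}$ of the form $J_{\tau_l}^{-1}\partial_{i_l}H(y_l)J_{\tau_l}$, $1\le l\le d^2$. By continuity we may take the times $\tau_l$ distinct and in $(0,1)$. Changing the path on a set of small measure changes $J$ little. So there is a continuous path $\phi^*$, with $\phi^*(\tau_l)=y_l$, for which these matrices still form a basis.

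The map $\phi\mapsto J_1(\phi)$ is $C^1$ on $C([0,1];\R^d)$, and its derivative in the direction $k$ is
\[
-J_1\int_0^1J_t^{-1}\,(k(t)\cdot\nabla)H(\phi(t))\,J_t\,\dd t .
\]
Let $k_l$ be the $i_l$-th basis vector of $\R^d$ times a narrow smooth bump at $\tau_l$, with disjoint supports in $(0,1)$. The derivatives of $J_1$ at $\phi^*$ in the directions $k_l$ form a basis of $\R^{d\times d}$.

\medskip
\textit{Step 3:} \textbf{Smoothing.}
Let $\mathcal U$ be a small open ball around $\phi^*$. For any path $\phi$, consider the map $a\mapsto J_1(\phi+\sum_la_lk_l)$ on the convex set $\{a\in\R^{d^2}:\phi+\sum_la_lk_l\in\mathcal U\}$. Its differential is uniformly close to a fixed invertible matrix. So it is injective, and its Jacobian is bounded below.

We can write $s+\sigma_0B^0=\phi+\sum_la_lk_l$ on $[0,1]$, where $a$ is a non-degenerate Gaussian vector independent of $\phi$. The endpoint depends on $\phi$ only. The density of $\p_s$ with respect to the law of $s+\sigma_0B^0$ is
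\[
\exp\Big(\frac{V(S_0)-V(S_1)}{\sigma_0^2}+\int_0^1\Big(\frac{\Delta V}2-\frac{|\nabla V|^2}{2\sigma_0^2}\Big)(S_t)\,\dd t\Big),
\]
which is bounded on $\mathcal U$. We condition on $\phi$ and change variables from $a$ to $J_1$. For every $s$, every unit vector $v$ and every measurable field of unit vectors $e$, this gives
\begin{equation}\label{eq:smooth}
\E_s\big[\mathbf 1_{\{S\in\mathcal U\}}|e(S_1)\cdot J_1v|^{-1/2}\big]\le C\int_{\|J\|\le e^L}|J_{11}|^{-1/2}\dd J<\infty .
\end{equation}

\textit{Step 4:} \textbf{Conclusion.}
Let $\tau$ be the first integer $k\ge0$ with $(S_{k+t})_{t\in[0,1]}\in\mathcal U$. The probability $\p_s(\tau\le1)$ is bounded below on compact sets, and $\E_su(S_2)\le e^{-2\beta}u(s)+b$. Use the first fact on a large ball, and the second one everywhere. For small $\varepsilon>0$ and some $\vartheta<1$ we get
\[
\E_s\big[\mathbf 1_{\{\tau\ge2\}}(1+\varepsilon u(S_2))\big]\le\vartheta(1+\varepsilon u(s)),\qquad s\in\R^d .
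\]
By iteration, $\p_s(\tau\ge k)\le Ce^{-ck}u(s)$.

Let $k<n$ and $v_k=J_kv/|J_kv|$, and let $e$ be a top right singular vector of $J_{k+1,n}$. Then $|J_{k+1,n}y|\ge\|J_{k+1,n}\|\,|e\cdot y|$ for all $y$, so
\[
\frac{\|J_n\|}{|J_nv|}\le\frac{\exp(L(2k+1))}{|e\cdot J_{k,k+1}v_k|}.
\]
The vector $e$ can be chosen as a measurable function of $S_{k+1}$ and of the increments of $B^0$ after time $k+1$. The vector $v_k$ and the event $\{\tau\ge k\}$ depend on the path up to time $k$. On $\{\tau=k\}$ we condition on this path and on those increments, and apply \eqref{eq:smooth} together with $x^{-\eta}\le1+x^{-1/2}$, for $\eta\le1/2$. On $\{\tau\ge n\}$ we use $\|J_n\|/|J_nv|\le\exp(2Ln)$. Altogether,
\[
\E_s\big[(\|J_n\|/|J_nv|)^\eta\big]\le C\sum_{k\ge0}\exp(2\eta Lk)\,\p_s(\tau\ge k),
\]
which is at most $Cu(s)$ if $\eta$ is small. \qed

\subsection{Proof of Proposition \ref{prop:sign}(b)}\label{app:ex}
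It is enough to find one potential $V_*$ with exponent $\lambda_*>0$, for $d=3$ and $\sigma_0=\sqrt2$. Indeed, by scaling, the potential $\frac12\sigma_0^2V_*(\ell x)$ with noise $\sigma_0$ has exponent $\frac12\sigma_0^2\ell^2\lambda_*$. For $d>3$ we add $\frac12\sum_{i>3}x_i^2$.

Let $\omega_1,\dots,\omega_5$ be the vertices of a regular pentagon on the unit circle, and $k_j=(1,\omega_j/2)\in\R\times\R^2$. We show that, for small $\varepsilon>0$, we can take
\[
V_*(x)=\frac{\varepsilon^3}2|x|^2+\varepsilon\sum_{j=1}^5\cos(k_j\cdot x).
\]
This potential satisfies Assumption \ref{A1} with $\beta=\varepsilon^3$, and $\int|x|\,\dd\gamma\le C\varepsilon^{-3/2}$. Here and below, $C$ does not depend on $\varepsilon\le1$. Put $D_j=(k_j\cdot v)\,k_j\cdot\nabla_v$. For $v_0\neq0$, the generator of $(S_t,J_tv_0)$ in the variables $(x,v)$ is
\[
\mathcal G=\Delta_x+\varepsilon\mathcal G_1-\varepsilon^3(x\cdot\nabla_x+v\cdot\nabla_v),\qquad\mathcal G_1=\sum_j\big(\sin(k_j\cdot x)\,k_j\cdot\nabla_x+\cos(k_j\cdot x)D_j\big).
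\]
Write $v=(y,z)\in\R\times\R^2$ and $Q=\operatorname{diag}(1/6,1,1)$. Put
\[
F_0(v)=\tfrac12\log(v\cdot Qv),\qquad F_1(x,v)=\sum_j|k_j|^{-2}\cos(k_j\cdot x)\,D_jF_0(v),
\]
so that $\Delta_xF_1+\mathcal G_1F_0=0$. The function $\mathcal G_1F_1$ is a trigonometric polynomial in $x$, whose coefficients are smooth and homogeneous of degree zero in $v\neq0$. We have $k_i\ne\pm k_j$ for $i\ne j$, and $|k_j|^2=5/4$. So its constant term is
\[
\Theta(v)=\frac12\sum_j\big(|k_j|^{-2}D_j^2F_0-D_jF_0\big)=2\operatorname{tr}\big(\mathsf A\nabla^2F_0\big),\qquad\mathsf A=\frac15\sum_j(k_j\cdot v)^2k_jk_j^\top .
\]
The pentagon and the circle have the same moments up to order four. Hence the blocks of $\mathsf A$ are
\[
\mathsf A_{yy}=y^2+\frac{|z|^2}8,\qquad\mathsf A_{zy}=\frac{yz}4,\qquad\mathsf A_{zz}=\frac{y^2}8\mathrm{Id}+\frac{|z|^2\mathrm{Id}+2zz^\top}{128}.
\]
Put $a_1=y^2/6$ and $a_2=|z|^2$, and normalise $v$ so that $a_1+a_2=1$. Then $\nabla^2F_0=Q-2(Qv)(Qv)^\top$ and
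\[
\operatorname{tr}(\mathsf AQ)=\frac52a_1+\frac5{96}a_2,\qquad Qv\cdot\mathsf AQv=a_1^2+\frac{61}{48}a_1a_2+\frac3{128}a_2^2 .
\]
Therefore
\[
\operatorname{tr}\big(\mathsf A\nabla^2F_0\big)=\frac{a_1^2}2+\frac{a_1a_2}{96}+\frac{a_2^2}{192}\ge\frac1{192},\qquad\text{so}\qquad\Theta\ge\frac1{96}.
\]

Let $F_2$ be the trigonometric polynomial in $x$, without constant term, that solves $\Delta_xF_2=\Theta-\mathcal G_1F_1$. Put $F=F_0+\varepsilon F_1+\varepsilon^2F_2$. The functions $F-\log|v|$ and $\nabla_xF$ are bounded, and
\[
\mathcal GF=\varepsilon^2\Theta+\varepsilon^3\mathcal G_1F_2-\varepsilon^3\big(1+\varepsilon\,x\cdot\nabla_x(F_1+\varepsilon F_2)\big)\ge\frac{\varepsilon^2}{96}-C\varepsilon^3-C\varepsilon^4|x| .
\]
It\^o's formula under $\p_\gamma$ now gives
\[
\lambda_*\ge\liminf_{t\to\infty}t^{-1}\E_\gamma\log|J_tv_0|\ge\frac{\varepsilon^2}{96}-C\varepsilon^{5/2},
\]
which is positive for small $\varepsilon$. \qed

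\end{document}
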